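\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bX{{\mathbb X}}
\newcommand\cC{{\mathcal C}}
\newcommand\cpct{\textup{\textsc{cpct}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sl}{Sl}

\title{Equivariant compactifications as algebras of stable multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

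\begin{document}
\maketitle

\begin{abstract}
We give a short, direct proof of Chirvasitu's theorem that universal equivariant compactifications exist for actions of locally compact quantum groups on $C^*$-algebras. The compactification is the largest self-adjoint set of multipliers satisfying the Podle\'s condition, and maximality forces that set to be a $C^*$-algebra.

We also compute the compactification by an explicit formula and recover the category-theoretic results that accompany the theorem, removing the regularity hypothesis from those on finite limits and comonadicity.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let a locally compact group $\bG$ act continuously on a locally compact Hausdorff space $\bX$. Among the compact $\bG$-spaces receiving an equivariant map from $\bX$ there is a universal one, known as the {\it greatest ambit} when $\bX=\bG$. It can be produced abstractly, as the value of an adjoint functor \cite[\S 4.3]{dvr}. It can also be produced concretely, as the spectrum of the algebra of bounded continuous functions whose translates vary continuously in norm (see e.g.\ \cite[\S 2]{pestov}).

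In the non-commutative version of the problem, $\bX$ becomes a $C^*$-algebra $A$ and $\bG$ a locally compact quantum group, acting through a morphism
\[
\rho:A\to M(C_0(\bG)\otimes A).
\]
A compactification is then a unital $\bG$-$C^*$-algebra through which $A\to M(A)$ factors equivariantly. Chirvasitu proved by the abstract method that a universal one exists \cite[Corollary 2.7]{chi}. Our purpose is to prove this by the concrete method. Write $[\,\cdot\,]$ for closed linear span, and call a self-adjoint set $X\subseteq M(A)$ {\it stable} if
\[
[\rho(X)(C_0(\bG)\otimes 1)]=[C_0(\bG)\otimes X].
\]
The main result (Theorem \ref{th:main}) reads:

\begin{theoremN}
For any action $\rho$ of any locally compact quantum group on a $C^*$-algebra $A$, the union $U$ of the stable subsets of $M(A)$ is a unital $C^*$-algebra, and is the universal equivariant compactification of $\rho$.
\end{theoremN}

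The whole proof is in Section \ref{se:main} and uses only the elementary properties of multiplier algebras. Its one idea is to maximize over sets rather than algebras: a union of stable sets is trivially stable, and $U$ is closed under products because $UU$ is stable again.

The argument in \cite{chi}, the only earlier one we know, first constructs arbitrary colimits of compactifications, building an action and structure maps on each. It then checks a solution-set condition and applies Freyd's existence theorem. None of these three steps is needed here. We do keep two observations from it: the Podle\'s condition passes to generated algebras \cite[proof of Theorem 2.4]{chi} and to images \cite[proof of Corollary 2.7]{chi}. Constructing a compactification inside a multiplier algebra also has precedents, in So\l tan's Bohr compactification \cite{soltan} and the Eberlein compactification of Das and Daws \cite[\S 5]{dd}.

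The remaining sections are complements, on which the main theorem does not depend. Section \ref{se:formula} identifies the elements of $U$ (Theorem \ref{th:formula}):

\begin{theoremN}
Let $D=\{x\in M(A)\ |\ \rho(x)\in M(C_0(\bG)\otimes M(A))\}$. Then $U$ is the closed span of the slices $(\omega\otimes\id)\rho(x)$ with $x\in D$ and $\omega\in L^1(\bG)$. If $\bG$ is coamenable, then $U=D$.
\end{theoremN}

In particular, the greatest ambit of a coamenable quantum group is Salmi's algebra of left uniformly continuous elements \cite{salmi}, recently studied further in \cite{fkv}. The use of slices goes back to Baaj, Skandalis and Vaes \cite[Propositions 5.7 and 5.8]{bsv}, whose results require $\bG$ to be semi-regular or regular. Slicing only the elements of $D$ makes such assumptions unnecessary.

Finally, Section \ref{se:cats} derives the other two theorems in the introduction of \cite{chi}, one on local presentability and one on comonadicity. The second was proved there for regular coamenable $\bG$; we need only coamenability.

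\section{Preliminaries}\label{se:prel}

Throughout, $\bG$ is a locally compact quantum group \cite{kv}, $C:=C_0(\bG)$, and $\Delta:C\to M(C\otimes C)$ is the comultiplication. Until Section \ref{se:formula} we use nothing about $\Delta$ except that it is a non-degenerate morphism. Numbered references to \cite{chi} follow its arXiv version.

\subsection{Multipliers}\label{subse:mult}

{\it Morphisms} are $*$-homomorphisms and tensor products of $C^*$-algebras are minimal. For sets $X,Y$ in a $C^*$-algebra, $XY$ is the set of products $xy$. For $X\subseteq M(A)$ we abbreviate
\[
C\otimes X:=[c\otimes x\ |\ c\in C,\ x\in X]\subseteq M(C\otimes A).
\]

A non-degenerate morphism $A\to M(B)$ extends uniquely to a morphism $M(A)\to M(B)$, denoted by the same letter. If the morphism is injective, its extension identifies $M(A)$ with the idealizer of the image of $A$ \cite[Propositions 2.3 and 2.5]{lance}. In particular, for a $C^*$-subalgebra $1\in S\subseteq M(A)$,
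\begin{equation}\label{eq:idealizer}
M(C\otimes S)=\{t\in M(C\otimes A)\ |\ t(C\otimes S)+(C\otimes S)t\subseteq C\otimes S\},
\end{equation}
and likewise $M(C\otimes C\otimes S)$ embeds in $M(C\otimes C\otimes A)$.

\subsection{Actions and compactifications}

\begin{definition}\label{def:act}
An {\it action} of $\bG$ on $A$ is a non-degenerate morphism $\rho=\rho_A:A\to M(C\otimes A)$ that is {\it coassociative}, $(\id\otimes\rho)\rho=(\Delta\otimes\id)\rho$, and satisfies the {\it Podle\'s condition}
\begin{equation}\label{eq:podles}
[\rho(A)(C\otimes 1)]=C\otimes A.
\end{equation}
Given actions on $A$ and $B$, a possibly degenerate morphism $f:A\to M(B)$ is {\it equivariant} if
\begin{equation}\label{eq:eqvr}
\rho_B(f(a))(c\otimes 1)=(\id\otimes f)\bigl(\rho_A(a)(c\otimes 1)\bigr)\quad\text{for all } a\in A,\ c\in C.
\end{equation}
\end{definition}

These are the notions of \cite[Definitions 1.8 and 1.13]{chi}. The extra requirement made there, that $\rho(A)$ multiply $C\otimes 1$ into $C\otimes A$ on both sides, follows from \eqref{eq:podles} and its adjoint. Equation \eqref{eq:eqvr} is the identity $\rho_Bf=(\id\otimes f)\rho_A$ multiplied by $c\otimes 1$, and a multiplier is determined by these products.

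\begin{definition}[{\cite[Definitions 2.1, 2.2 and 2.8]{chi}}]
An {\it equivariant compactification} of an action $\rho$ on $A$ consists of an action on a unital $C^*$-algebra $B$ and equivariant morphisms
\[
A\xrightarrow{\ \ell\ }B\xrightarrow{\ r\ }M(A),
\]
with $r$ unital and $r\ell$ the canonical inclusion. These form a category $\cpct(\rho)$, whose arrows are the unital equivariant morphisms $f:B\to B'$ with $f\ell=\ell'$ and $r'f=r$. A compactification is {\it universal} if it is a terminal object of $\cpct(\rho)$.
\end{definition}

Neither the actions nor the maps $r$ are assumed injective.

\section{The universal compactification}\label{se:main}

Let $\rho:A\to M(C\otimes A)$ be a non-degenerate morphism.

\begin{definition}
A subset $X\subseteq M(A)$ is {\it stable} if $X^*=X$ and $[\rho(X)(C\otimes 1)]=C\otimes X$. We write $U$ for the union of all stable subsets.
\end{definition}

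\begin{lemma}\label{le:alg}
$U$ is a stable unital $C^*$-subalgebra of $M(A)$.
\end{lemma}
\begin{proof}
Stability is preserved by unions and by closed linear spans, so $U$ is a stable closed subspace. It contains the stable set $\{1\}$. The set $UU$ is self-adjoint, and using the stability of $U$ twice gives
\[
[\rho(U)\rho(U)(C\otimes 1)]=[\rho(U)(C\otimes U)]=[\rho(U)(C\otimes 1)(1\otimes U)]=C\otimes UU.
\]
So $UU$ is stable, and hence contained in $U$.
\end{proof}

\begin{theorem}\label{th:main}
If $\rho$ is an action, then it restricts to an action on $U$, and $A\subseteq U\subseteq M(A)$ is its universal equivariant compactification.
\end{theorem}
\begin{proof}
{\bf (1): $U$ is a compactification.} We have $\rho(U)(C\otimes U)\subseteq[\rho(U)(C\otimes 1)(1\otimes U)]=C\otimes U$. By this inclusion, its adjoint and \eqref{eq:idealizer}, $\rho$ restricts to a unital morphism $\rho_U:U\to M(C\otimes U)$. The Podle\'s condition for $\rho_U$ is the stability of $U$. If $j:U\to M(A)$ is the inclusion, then
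\[
(\id\otimes\id\otimes j)(\id\otimes\rho_U)\rho_U=(\id\otimes\rho)\rho j=(\Delta\otimes\id)\rho j=(\id\otimes\id\otimes j)(\Delta\otimes\id)\rho_U,
\]
and $\id\otimes\id\otimes j$ is injective, so $\rho_U$ is an action. By \eqref{eq:podles} $A$ is stable, so $A\subseteq U$. Both inclusions $A\subseteq U\subseteq M(A)$ are equivariant, because all the actions are restrictions of $\rho$.

{\bf (2): $U$ is universal.} Let $(B,\ell,r)$ be a compactification. By equivariance and the Podle\'s condition for $B$,
\begin{equation}\label{eq:image}
[\rho(r(B))(C\otimes 1)]=\bigl[(\id\otimes r)\bigl(\rho_B(B)(C\otimes 1)\bigr)\bigr]=C\otimes r(B).
\end{equation}
Thus $r(B)$ is stable and lies in $U$. Equation \eqref{eq:eqvr} for $r:B\to U$ is the same equation as for $r:B\to M(A)$, and $r\ell$ is the inclusion of $A$. Hence $r:B\to U$ is an arrow of $\cpct(\rho)$. It is the only arrow $B\to U$, since $j$ is injective.
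\end{proof}

\begin{remark}\label{re:sub}
The same lines show that every stable $C^*$-subalgebra $1\in S\subseteq M(A)$ carries a unique action making its inclusion equivariant. A morphism into $S$ is equivariant as soon as it is so as a map into $M(A)$. By \eqref{eq:image}, images of equivariant morphisms are stable.
\end{remark}

\section{A formula for the compactification}\label{se:formula}

Put $H=L^2(\bG)$, $K=K(H)$, $N=L^\infty(\bG)$ and $\widehat N=L^\infty(\widehat{\bG})$, and represent $A$ faithfully and non-degenerately on a Hilbert space. We use two standard facts.
\begin{enumerate}[(a)]
\item The right regular representation is a unitary $V\in M(K\otimes C)$ that commutes with $\widehat N\otimes 1$ and satisfies $\Delta(c)=V(c\otimes 1)V^*$ \cite{kv,kvvn}.
\item The span of $\widehat N N'$ is $\sigma$-weakly dense in $B(H)$. This is stated for $N\widehat N$ in \cite[Proposition 2.5]{vvd}. To pass to our version, take adjoints and conjugate by the modular conjugation of $N$, which preserves $\widehat N$.
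\end{enumerate}
For $x\in M(A)$ set
\[
\langle x\rangle:=[(\omega\otimes\id)\rho(x)\ |\ \omega\in B(H)_*]\subseteq M(A),
\]
and recall that $D=\{x\in M(A)\ |\ \rho(x)\in M(C\otimes M(A))\}$. The functionals $\omega(\,\cdot\, c)$, $c\in C$, span a dense subspace of $B(H)_*$, so slicing the definition of stability yields
\begin{equation}\label{eq:slices}
[\langle x\rangle\ |\ x\in X]=[X]\quad\text{for stable }X.
\end{equation}

\begin{proposition}\label{pr:slice}
If $\rho$ is non-degenerate and coassociative and $x\in D$, then $[\rho(\langle x\rangle)(C\otimes 1)]=C\otimes\langle x\rangle$.
\end{proposition}
\begin{proof}
Let $t=\rho(x)$ and $Z=[t(K\otimes 1)]$. Since $x\in D$ and $K=[CK]$, we have $Z\subseteq K\otimes M(A)$. Since $t$ commutes with $N'\otimes 1$, we have $(N'\otimes 1)Z=Z$.

For $z\in K\otimes M(A)$ and $\varphi\in(K\otimes M(A))^*$, the functional $T\mapsto\varphi((T\otimes 1)z)$ on $B(H)$ is normal. This holds for elementary tensors $z$ because $K^*=B(H)_*$, and it survives norm limits. By (b), then, a functional that annihilates $(\widehat N\otimes 1)Z=(\widehat NN'\otimes 1)Z$ annihilates $(B(H)\otimes 1)Z$. By Hahn--Banach,
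\begin{equation}\label{eq:sat}
[(\widehat N\otimes 1)Z]=[(B(H)\otimes 1)Z]=[(K\otimes 1)t(K\otimes 1)]=K\otimes\langle x\rangle.
\end{equation}
The second equality uses $Z\subseteq[(K\otimes 1)Z]$, and the third is checked on rank-one operators.

Write $\Sl(Y)$ for the closed span of the elements $(\omega\otimes\id\otimes\id)y$, with $y\in Y$ and $\omega\in B(H)_*$. It does not change when $Y$ is multiplied, on either side, by $K$ or $\widehat N$ in the first leg. Coassociativity says that $(\id\otimes\rho)t=V_{12}t_{13}V_{12}^*$, so
\begin{align*}
[\rho(\langle x\rangle)(C\otimes 1)]
&=\Sl\bigl(V_{12}t_{13}V_{12}^*(K\otimes C\otimes 1)\bigr)\\
&=\Sl\bigl(V_{12}Z_{13}(1\otimes C\otimes 1)\bigr)&&\text{since }V^*(K\otimes C)=K\otimes C\\
&=\Sl\bigl(V_{12}(K\otimes C\otimes\langle x\rangle)\bigr)&&\text{by \eqref{eq:sat}, as $V$ commutes with }\widehat N\otimes 1\\
&=C\otimes\langle x\rangle&&\text{since }V(K\otimes C)=K\otimes C.\qedhere
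\end{align*}
\end{proof}

\begin{remark}
The last computation is modelled on \cite[Proposition 5.8]{bsv}, with \eqref{eq:sat} taking the place of regularity. That proposition also gives, for semi-regular but non-regular $\bG$, a coaction spanned by its slices that fails \eqref{eq:podles} (cf.\ \cite[Remark 5.7]{chi}). There is no conflict: the inclusion $A\subseteq D$ is not required in \cite{bsv}, and Proposition \ref{pr:slice} shows that it fails in that example.
\end{remark}

Recall that $\bG$ is {\it coamenable} if $C$ has a character $\varepsilon$ with $(\id\otimes\varepsilon)\Delta=\id$ \cite{bt}.

\begin{theorem}\label{th:formula}
For any action $\rho$ we have $U=[\langle x\rangle\ |\ x\in D]$. If $\bG$ is coamenable, then $x\in\langle x\rangle$ for all $x\in D$, and $U=D$.
\end{theorem}
\begin{proof}
The space $[\langle x\rangle\ |\ x\in D]$ is self-adjoint, hence stable by Proposition \ref{pr:slice}, hence contained in $U$. The reverse inclusion follows from $U\subseteq D$ and \eqref{eq:slices}.

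Suppose $\bG$ is coamenable and put $e=(\varepsilon\otimes\id)\rho$. Coassociativity gives $(\id\otimes e)\rho=\rho$, so $e$ fixes all slices of $\rho$. By \eqref{eq:slices} it is the identity on $A$, and so on $M(A)$. Given $x\in D$, choose $c\in C$ with $\varepsilon(c)=1$ and let $z=\rho(x)(c\otimes 1)\in C\otimes M(A)$, so that $(\varepsilon\otimes\id)z=x$. If $\varphi\in M(A)^*$ annihilates $\langle x\rangle$, then every $\omega\in B(H)_*$ annihilates $(\id\otimes\varphi)z$. That element is therefore zero, and $\varphi(x)=\varepsilon((\id\otimes\varphi)z)=0$. Thus $x\in\langle x\rangle\subseteq U$.
\end{proof}

\section{Categorical consequences}\label{se:cats}

Let $\cC^*_1$ be the category of unital $C^*$-algebras, and $\cC^{*\bG}_1$ that of unital $C^*$-algebras with an action and unital equivariant morphisms. Write $\cpct(A)$ for $\cpct(\rho)$ when $\bG$ is trivial, and $A\downarrow\cC^*_1$ for the category of morphisms from $A$ to unital $C^*$-algebras.

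\subsection{Local presentability}

An object $P$ is {\it $\kappa$-presentable} if $\hom(P,-)$ preserves $\kappa$-directed colimits. A cocomplete category is {\it locally presentable} if, for some regular cardinal $\kappa$, it has a set of $\kappa$-presentable objects of which every object is a $\kappa$-directed colimit. Such a category is complete, its slices and coslices are again locally presentable, and cocontinuous functors defined on it are left adjoints \cite[1.56--1.58]{ar}, \cite[\S V.8]{mcl}.

The following collects \cite[Theorems 2.4, 3.1, 3.4, 4.4 and Corollary 4.6]{chi}. The proof follows the plan of that paper, shortened by Section \ref{se:main}.

\begin{theorem}\label{th:pres}
Let $\rho$ be an action on $A$, and consider the forgetful functors
\[
\cpct(\rho)\to\cpct(A)\to A\downarrow\cC^*_1.
\]
\begin{enumerate}[(a)]
\item All three categories are locally presentable.
\item Both functors create colimits and have right adjoints.
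\item In each category, injective morphisms are equalizers and the epimorphisms are the surjections.
\end{enumerate}
\end{theorem}

We start with the case $A=0$.

\begin{lemma}\label{le:pres}
The functor $\cC^{*\bG}_1\to\cC^*_1$ creates colimits, and $\cC^{*\bG}_1$ is locally presentable.
\end{lemma}
\begin{proof}
{\bf (1): colimits.} Let $\iota_i:B_i\to B$ be the colimit in $\cC^*_1$ of a diagram of actions $\rho_i$. There is a unique unital morphism $\rho_B:B\to M(C\otimes B)$ with $\rho_B\iota_i=(\id\otimes\iota_i)\rho_i$. The sets $\iota_i(B_i)$ generate $B$ and are stable as in \eqref{eq:image}, so $B$ is stable by Lemma \ref{le:alg}. Coassociativity can be checked on these generators, as can the equivariance of the morphism induced by an equivariant cocone.

{\bf (2): small subobjects.} Fix an infinite cardinal $\lambda$ such that $C$ has a dense subset of size $\le\lambda$. Call any subset of a $C^*$-algebra with this property {\it small}, and put $\kappa=\lambda^+$.

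Let $S_0$ be a small subset of an object $B$. Each element of $C\otimes B$ belongs to both $C\otimes S$ and $[\rho_B(S)(C\otimes 1)]$ for some countable $S\subseteq B$. We can thus choose, recursively, small unital $C^*$-subalgebras $S_{n+1}\supseteq S_n$ with
\[
\rho_B(S_n)(C\otimes 1)\subseteq C\otimes S_{n+1},\qquad C\otimes S_n\subseteq[\rho_B(S_{n+1})(C\otimes 1)].
\]
The closure of their union is small and stable. So $B$ is the $\kappa$-directed union, and hence the colimit, of its small stable unital subalgebras. Up to isomorphism the small objects form a set.

{\bf (3): a small object $P$ is $\kappa$-presentable.} Let $B=\varinjlim B_i$ be $\kappa$-directed, with connecting maps $\iota_{ji}$. Recall that $\bigcup_i\iota_i(B_i)$ is dense and that $\|\iota_i(b)\|=\inf_j\|\iota_{ji}(b)\|$. Since any $\lambda$ indices have an upper bound, $B=\bigcup_i\iota_i(B_i)$, and every small subset of $\ker\iota_i$ is killed by a single $\iota_{ji}$. In particular, two morphisms $P\to B_i$ that agree in $B$ agree in some $B_j$.

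Given $f:P\to B$, step (2) provides an index $i$ and a small stable unital subalgebra $S\subseteq B_i$ with $f(P)\subseteq\iota_i(S)$. If $\iota_{ji}$ kills $S\cap\ker\iota_i$, then $\iota_j$ restricts to an equivariant isomorphism $\iota_{ji}(S)\to\iota_i(S)$. So $f$ lifts to $B_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pres}]
Let $\bG$ act on $A\oplus\bC$ by $\rho$ and the trivial action. The unitization $A^+=A+\bC 1\subseteq M(A\oplus\bC)$ is stable, hence an object of $\cC^{*\bG}_1$. By Theorem \ref{th:main}, $\cpct(\rho)$ is the slice of $A^+\downarrow\cC^{*\bG}_1$ over $A^+\to U$. Taking $\bG$ trivial describes the other two categories, so Lemma \ref{le:pres} gives (a).

Colimits in a slice are computed in the ambient category, and colimits under $A^+$ are computed by adjoining $A^+$ to the diagram as an initial vertex. By Lemma \ref{le:pres}, both $\cpct(\rho)$ and $\cpct(A)$ therefore have their colimits created in $A\downarrow\cC^*_1$. This and (a) give (b).

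For (c), recall that every embedding in $\cC^*_1$ is an equalizer \cite[Theorem 6]{hn}. An injective $f:B\to B'$ is thus the equalizer in $\cC^*_1$ of the two maps $B'\to B'\amalg_BB'$. This pushout lifts to each of our categories by (b), and $f$ remains the equalizer there by Remark \ref{re:sub}. By the same remark every morphism factors through its image. If the morphism is epic, the inclusion of its image is an epic equalizer, and so an isomorphism. Surjections are clearly epic.
\end{proof}

\subsection{Finite limits and comonadicity}

For regular $\bG$ the next result is \cite[Theorems 5.9, 5.13 and Corollary 5.11]{chi}.

\begin{theorem}\label{th:coam}
If $\bG$ is coamenable, then $\cC^{*\bG}_1\to\cC^*_1$ creates finite limits and is comonadic, and a morphism of $\cC^{*\bG}_1$ is monic exactly when it is injective.
\end{theorem}
\begin{proof}
Finite products carry the componentwise action. Let $f,g:B\to B'$ be equivariant and put $E=\{b\in B\ |\ f(b)=g(b)\}$. Since
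\begin{equation}\label{eq:fslice}
f\bigl((\omega\otimes\id)\rho_B(b)\bigr)=(\omega\otimes\id)\rho_{B'}(f(b)),
\end{equation}
and similarly for $g$, we have $\langle b\rangle\subseteq E$ for $b\in E$. As $B$ is unital, $D=B$, and Theorem \ref{th:formula} gives $E=[\langle b\rangle\ |\ b\in E]$. So $E$ is stable by Proposition \ref{pr:slice}, and by Remark \ref{re:sub} it is the equalizer in $\cC^{*\bG}_1$. Finite limits are therefore created.

In particular the kernel pair of $f$ is $\{(b,b')\ |\ f(b)=f(b')\}$. If $f$ is monic, the two projections agree on it, so $f$ is injective; the converse is clear. Lastly, the forgetful functor has a right adjoint (Theorem \ref{th:pres} with $A=0$), reflects isomorphisms and creates equalizers. It is comonadic by the dual of Beck's theorem \cite[\S VI.7]{mcl}.
\end{proof}

Coamenability cannot be dropped. The following example answers, in the negative, the question in \cite[\S 3]{chi} of whether monomorphisms are always injective.

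\begin{example}
Let $\Gamma$ be a non-amenable discrete group and $\bG$ its dual, so that $C=C^*_r(\Gamma)$. The canonical surjection $\pi:C^*(\Gamma)\to C^*_r(\Gamma)$ is not injective. It is equivariant for $\Delta$ and the action $\rho(\gamma)=\pi(\gamma)\otimes\gamma$ on $C^*(\Gamma)$, and $\rho$ factors through $\pi$ by Fell absorption. If $f,g:B\to C^*(\Gamma)$ are equivariant and $\pi f=\pi g$, then $\rho f=\rho g$, whence $f=g$ by \eqref{eq:fslice} and \eqref{eq:slices}. So $\pi$ is a monomorphism in $\cC^{*\bG}_1$.
\end{example}

\end{document}
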